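# Asymptotic Enumeration of Symmetry Classes of Polygons of Arbitrary Concavity in the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The concavity of a self-avoiding polygon is the amount $m$ by which its half-perimeter exceeds the half-perimeter $k$ of its bounding rectangle. Convex polyominoes form the case $m=0$. We find an asymptotic equivalent for the number of polygons with parameters $k$ and $m$, uniformly for $0\le m\le\rho k$, where $\rho$ is arbitrary. Such a formula was known for $m=o(\sqrt k)$. We do the same for the polygons fixed by each symmetry of the square, and hence for rotation-type and congruence-type polygons. We also determine the limit shape. One analytic function governs all these counts. Its value at the origin describes convex polyominoes, and its first positive singularity is $\mu^{-2}$, where $\mu$ is the connective constant of the lattice.

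**Résumé.** La concavité d'un polygone auto-évitant est l'excès $m$ de son demi-périmètre sur celui, noté $k$, de son rectangle circonscrit. Nous donnons un équivalent du nombre de ces polygones, uniforme pour $0\le m\le\rho k$, quel que soit $\rho$. Nous traitons aussi chaque classe de symétrie et déterminons la forme limite. Une même fonction analytique relie le cas convexe à la constante de connectivité du réseau.

## 1 Introduction

Counting self-avoiding polygons, or equivalently polyominoes without holes, is a central open problem of lattice combinatorics. Most exact results concern polygons with some convexity. Delest and Viennot [2] counted convex polyominoes by perimeter. Leroux, Rassart and Robitaille [12] counted their symmetry classes, and so obtained the numbers of convex polyominoes up to rotation (*rotation-type*) and up to rotation and reflection (*congruence-type*).

Enting, Guttmann, Richmond and Wormald [4] proposed a passage from convex to general polygons. If a polygon has half-perimeter $n$, and the width and height of its bounding rectangle add up to $k$, its *concavity* is $m=n-k$. Let $F(k,m)$ be the number of such polygons, up to translation. They proved that
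$$F(k,m)\sim 2^{2n-m-7}\,n^{m+1}/m!\qquad\text{for } m=o(\sqrt n).\tag{1}$$
Lin [13] found the generating series for $m=1$, and James, Jensen and Guttmann [9, 10] found it for $m=2$. The aim stated in [10] is to understand polygons whose concavity grows in proportion to their perimeter. These are exponentially more numerous than convex ones.

This paper treats the whole range $0\le m\le(1-\varepsilon)n$, for every $\varepsilon>0$. We construct positive analytic functions $u$ and $A$ on $[0,\mu^{-2})$ such that $M(\tau)=-\tau u'(\tau)/u(\tau)$ increases from $0$ to $\infty$. For $K\ge1$ and $j\ge0$, define $\tau$ by $M(\tau)=j/K$ and put
$$\psi(K,j)=\frac{j^j}{e^j\,j!}\sqrt{\frac{M(\tau)}{\tau M'(\tau)}},\qquad \Phi(K,j)=u(\tau)^{-K}\tau^{-j}\,\psi(K,j).\tag{2}$$
At $j=0$ the square root and $0^0$ are read as $1$. The main result is
$$F(k,m)\sim 2k\,A(\tau)^4\,\Phi(2k,m).$$
Each symmetry class has a formula of the same kind. As $m/k$ increases, the growth rate per unit of half-perimeter moves from $4$ to $\mu^2$ without a phase transition. The regime $m/k\to\infty$, which contains the typical unrestricted polygons, is not covered and remains open.

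The method belongs to renewal theory, introduced for walks by Kesten [11]. Lemma 2 and Proposition 3 are forms of the mass gap of Chayes and Chayes [1], Ioffe [7] and Ioffe and Velenik [8]. We claim no novelty for that phenomenon, but prove the forms needed here, including at the convex endpoint. The closest earlier work on polygons is by Hryniv and Ioffe [6], who obtained sharp asymptotics for polygons of given area with a subcritical weight on the perimeter. Fixing the bounding rectangle leads to a different picture: the limit shape is random and has four corners.

Section 2 contains the estimates on walks. Section 3 counts translation-type polygons. Sections 4, 5 and 6 deal with rotational, vertical and diagonal symmetry, and Section 7 with congruence-type and asymmetric polygons.

## 2 Preliminaries

### 2.1 Review of self-avoiding walks

A *walk* is a self-avoiding walk with steps $\mathsf N,\mathsf E,\mathsf S,\mathsf W$, started at the origin. The *level* of $(x,y)$ is $x+y$. A walk $\gamma$ ending at $(x,y)$ has *advance* $s=x+y$ and *deviation* $\delta=x-y$. We write $b$ for its number of *backward* steps, $\mathsf S$ or $\mathsf W$. Thus $|\gamma|=s+2b$ and $\delta\equiv s\pmod 2$. The letter $c$ denotes positive constants.

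Let $W_n$ be the number of $n$-step walks. We use two known results.

- $W_n^{1/n}\to\mu$ and $W_n\ge\mu^n$ (see [14]). Hence $\chi=\sum W_nz^n$ is finite for $z<1/\mu$ and unbounded as $z\uparrow1/\mu$.
- (Duminil-Copin and Hammond [3].) For each $\eta>0$ there is $\varepsilon>0$ such that, for large $n$, at most $e^{-\varepsilon n}W_n$ walks with $n$ steps end at distance at least $\eta n$ from the origin.

Let $0<z<1/\mu$. A *bridge* is a walk with $s\ge1$ whose inner vertices have levels strictly between $0$ and $s$. Let $B_L$ be the sum of $z^{|\gamma|}$ over bridges of advance $L$. Concatenation gives $B_{L+L'}\ge B_LB_{L'}$. So $\kappa=-\lim L^{-1}\log B_L$ exists, and $B_L\le e^{-\kappa L}$. It is positive and nonincreasing in $z$.

Cut a walk of advance $L>0$ at its last visit to level $0$ and at its next visit to level $L$. The middle part is a bridge. With symmetry, this gives
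$$\sum_{s(\gamma)=L}z^{|\gamma|}\le\chi^2e^{-\kappa|L|}\qquad(L\in\mathbb Z).\tag{3}$$

Put $\tau=z^2$, $u=u(\tau)=ze^{\kappa}$ and $u(0)=1/2$. The *weight* of a walk is
$$w(\gamma)=u^s\tau^b,$$
which equals $z^{|\gamma|}e^{\kappa s}$ when $\tau>0$.

**Lemma 1.** *As $z\uparrow1/\mu$, $\kappa$ tends to $0$.*

**Proof.** We use the decomposition of Hammersley and Welsh [5]. Cut a walk at a vertex of least level. Read each half from this vertex, and cut it at its last vertex of greatest level, then at the last vertex of least level in the remainder, and so on. The spans of the pieces decrease strictly from the second piece on. Adding a step at both ends turns a piece of span $L$ into a bridge of advance $L+2$, up to reversal. Hence
$$\chi\le\prod_{L\ge1}(1+z^{-2}B_{L+2})^4 .$$
If $\kappa$ stayed away from $0$, then $\chi$ would be bounded. $\square$

### 2.2 Cut vertices

A *cut vertex* is a vertex whose level lies strictly between $0$ and $s$, and which is the only vertex at that level.

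**Lemma 2.** *For $0<\tau<\mu^{-2}$ there is $c>0$ such that the sum of $w(\gamma)e^{c|\gamma|}$ over walks without a cut vertex is finite.*

**Proof.** We first show that such walks of advance $L$ have total weight $O(e^{-cL})$. Choose an integer $H$ with $2\chi^2\le e^{\kappa H/6}$, and let $J=\lfloor L/H\rfloor$. Record the successive multiples of $H$ that the level visits, ignoring immediate repetitions. This gives a path with, say, $n$ steps, of which $D$ go down, and $n\ge J+2D$.

By (3), the sum of $z^{|\gamma|}$ over walks with $D\ge J/4$ is at most
$$\chi\sum_{n\ge3J/2}(2\chi^2e^{-\kappa H})^n=O(e^{-5\kappa L/4}).$$

Suppose $D<J/4$. At least $J/2-1$ of the levels $H,2H,\dots,(J-1)H$ are not endpoints of a downward step. For each of them, the portion of $\gamma$ between its first and last visit meets no other multiple of $H$. What precedes this portion is at lower levels, and what follows is at higher levels. We may therefore erase the portion and still have a walk of advance $L$.

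Erase the portions belonging to a subset $Z$ of these levels. Since $\gamma$ had no cut vertex, $Z$ is exactly the set of levels among $H,\dots,(J-1)H$ that the new walk visits once. The new walk and the erased portions determine $\gamma$, and each erased portion contributes at most $\chi$. Summing over $Z$ with the factor $\chi^{-|Z|}$ and using (3), we get
$$(1+1/\chi)^{J/2-1}\sum_\gamma z^{|\gamma|}\le\chi^2e^{-\kappa L}.$$
This proves the first claim.

Now choose $R$ with $ze^{\kappa/R}<1/\mu$. Walks with $|\gamma|\le Rs$ are covered by the claim. The others satisfy $w(\gamma)\le(ze^{\kappa/R})^{|\gamma|}$. $\square$

Call a bridge without a cut vertex *irreducible*. The series $\sum B_L\zeta^L$ has radius of convergence $e^\kappa$, and the series of irreducible bridges converges beyond it. By unique factorization, the weights of the irreducible bridges add up to $1$.

### 2.3 Break points, chains and links

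A *break point* of a walk is a vertex $p$, entered by $\mathsf E$ and left by $\mathsf N$, such that
$$x<x(p),\ y\le y(p)\ \text{ at earlier vertices},\qquad x\ge x(p),\ y>y(p)\ \text{ at later vertices}.\tag{4}$$
Equivalently, this $\mathsf E$ step is the only step crossing its vertical bisector, and this $\mathsf N$ step is the only step crossing its horizontal bisector.

A nonempty *chain* is a walk that starts with $\mathsf N$, ends with $\mathsf E$, and stays in the rectangle spanned by its ends. It must meet the bottom side of this rectangle only at its first vertex, and the right side only at its last. A *link* is a nonempty chain without a break point. Every sequence of links is a chain, in a unique way.

Cutting a walk at its break points gives a *first factor*, a chain and a *last factor*. The two factors have no break point. A walk without a break point is regarded as a single factor, with an empty chain.

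**Proposition 3.** *For $0\le\tau<\mu^{-2}$, the sum of $x^st^b$ over walks without a break point converges absolutely near $(x,t)=(u(\tau),\tau)$.*

**Proof.** Let $\tau=0$. A line crossed more than once has at most twice as many forward crossings as backward ones. So a walk without a break point contains $\mathsf{EN}$ at most $2b$ times. It consists of $b$ backward steps and $3b+1$ possibly empty words $\mathsf N^i\mathsf E^j$. The sum is therefore at most
$$\sum_b2^{5b+1}(1-|x|)^{-6b-2}|t/x|^b,$$
which converges near $(1/2,0)$.

Let $\tau>0$. It suffices to show that the sum of $w(\gamma)e^{c|\gamma|}$ is finite. A walk with cut vertices is a product $\omega_0\omega_1\cdots\omega_{n+1}$, where $\omega_1,\dots,\omega_n$ are irreducible bridges and the two end pieces have no cut vertex. After normalizing the weights of the end pieces, we may regard the $\omega_l$ as independent random walks. Their lengths have exponential moments, by Lemma 2. By symmetry, both coordinates of an irreducible bridge have the same positive mean.

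Let $p_i$ be the end of $\omega_i$. Say that $j$ *obstructs* $i$ if a vertex of $\omega_j$ violates (4) at $p_i$. This event depends only on the pieces with indices between $i$ and $j$. It requires one coordinate of the sum of the intermediate pieces to be at most $|\omega_j|$. Hence its probability is $O(e^{-c|i-j|})$.

Call $i$ *$\ell$-protected* if $\omega_i=\mathsf E$, $\omega_{i+1}=\mathsf N$, and no $j$ with $|i-j|\le\ell$ obstructs $i$. For $\ell<i<n-\ell$, this has probability at least some $q>0$ independent of $\ell$. Indeed, require the $2R$ pieces nearest to $p_i$ to form an alternating staircase. For a large fixed $R$, the conditional probabilities of the remaining obstructions add up to less than $1/2$.

Protection events at distance more than $2\ell$ are independent. So, outside an event of probability exponentially small in $n$, at least $qn/2$ indices are protected.

If there is no break point, each of these indices is an end of an obstruction interval of length more than $\ell$. By the covering lemma for intervals, some disjoint family of obstruction intervals has total length at least $qn/6$. Such a family has at most $(n+2)/\ell$ members. The number of possible families is thus $O(e^{\varepsilon n})$, where $\varepsilon\to0$ as $\ell\to\infty$. By independence, each occurs with probability at most $O(1)^{(n+2)/\ell}e^{-cqn/6}$. Taking $\ell$ large, the probability of having no break point is $O(e^{-cn})$.

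The Cauchy–Schwarz inequality now allows a factor $e^{c|\gamma|}$ with small $c$, and we sum over $n$. $\square$

Let $I(x,t)$ be the sum of $x^st^b$ over links.

**Corollary 4.** *We have $I(u(\tau),\tau)=1$, and $u$ is analytic on $[0,\mu^{-2})$.*

**Proof.** At $\tau=0$ the links of nonzero weight are the words $\mathsf N^i\mathsf E^j$ with $i,j\ge1$. So $I(x,0)=x^2/(1-x)^2$, which equals $1$ at $x=1/2$.

Let $\tau>0$. By (3), the chains of a given advance have bounded weight, so $I\le1$. If $I<1$, Proposition 3 would make the series of all walks converge at some $x>u$, contrary to the definition of $\kappa$. Since $I$ increases with $x$, the implicit function theorem gives analyticity. $\square$

Call a weighted family *light* if, on each compact subset of $[0,\mu^{-2})$, the sum of $w(\gamma)e^{c|\gamma|}$ over the family is bounded for some $c>0$. By compactness, the walks without a break point form a light family. The total weight of a light family of walks is analytic in $\tau$. We put
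$$C(\tau)=\frac1{u\,\partial_xI(u,\tau)} .$$

### 2.4 Local estimates for chains

From now on $\tau$ stays in a compact subset of $[0,\mu^{-2})$, and all estimates are uniform there. Let $g_s(\varphi,\theta)$ be the sum of $w(\gamma)e^{i(\varphi b+\theta\delta)}$ over chains of advance $s$, with $|\varphi|\le\pi$. Reading a chain backwards and exchanging $\mathsf N\leftrightarrow\mathsf E$ and $\mathsf S\leftrightarrow\mathsf W$ changes the sign of $\delta$. So $g_s$ is even in $\theta$.

**Lemma 5.** *There are a bounded function $\widetilde C$ and a function $\lambda$ of $(\tau,\varphi,\theta)$ such that*
$$g_s=\widetilde C\lambda^s+O(e^{-cs}),\qquad|\lambda|\le e^{-c(\tau\varphi^2+\sin^2\theta)} .$$
*If $\theta=0$ and $\tau\varphi^2$ is small, then $\lambda=u(\tau)/u(\tau e^{i\varphi})$ and $\widetilde C=C(\tau e^{i\varphi})$.*

**Proof.** We have $\sum g_s\zeta^s=1/(1-G(\zeta))$, where $G$ is the sum of $w\,\zeta^se^{i(\varphi b+\theta\delta)}$ over links. It is analytic and bounded in a disc of radius greater than $1$. For $\zeta=e^{ia}$,
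$$\operatorname{Re}(1-G)=\sum w\,\bigl(1-\cos(as+\varphi b+\theta\delta)\bigr).$$
The links $\mathsf{NNE}$ and $\mathsf{NEE}$ together contribute at least $u^3\sin^2\theta$. The links $\mathsf{NNNEEE}$ and $\mathsf{NNESENNE}$ have $s=6$, $\delta=0$, and $b=0$ and $1$ respectively. They contribute at least $c\tau\varphi^2$.

By the minimum principle the same lower bound holds inside the unit disc. Since $G'$ is bounded, $1-G$ has no zero with $|\zeta|<1+c(\tau\varphi^2+\sin^2\theta)$.

When $\tau\varphi=\theta=0$, $G$ is the generating function of an aperiodic probability law. Then $\zeta=1$ is the only zero of $1-G$ in the closed unit disc, and it is simple. The case $\theta=\pi$ is the same with $\zeta$ replaced by $-\zeta$.

By Rouché's theorem and compactness, for nearby parameters there is exactly one zero $1/\lambda$ in a disc of radius greater than $1$. Its residue gives the formula. For the other parameters there is no zero in such a disc, and we take $\widetilde C=\lambda=0$. $\square$

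**Proposition 6.** *The function $M=-\tau u'/u$ has positive derivative and maps $[0,\mu^{-2})$ onto $[0,\infty)$. As $\tau\uparrow\mu^{-2}$, $u\to1/\mu$ and $u'\to-\infty$.*

**Proof.** For small $\varphi$,
$$\log\lambda(\varphi,0)=iM\varphi-\tfrac12\tau M'\varphi^2+O(\tau|\varphi|^3).\tag{5}$$
Lemma 5 therefore gives $M'\ge c$ on compact sets.

Suppose $M\le M_0$ throughout. Differentiating $I(u,\tau)=1$ shows that $M$ is the ratio of the means of $b$ and $s$ over links. By the law of large numbers and Lemma 5, the chains of advance $s$ and length at most $(2+2M_0)s$ have weight bounded below as $s\to\infty$. By [3], their weight is at most
$$e^{\kappa s}\sum_{n\ge s}W_n\mu^{-n}e^{-\varepsilon n},$$
with $\varepsilon$ depending only on $M_0$. Hence $\kappa\ge\varepsilon$ for all $z$, contrary to Lemma 1. So $M\to\infty$. The limit of $u$ also follows from Lemma 1. $\square$

Thus (2) is well defined. If $j=O(K)$, then $K\tau\asymp j$ and $\psi\asymp(j+1)^{-1/2}$.

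**Lemma 7.** *Let $K\to\infty$, $j=O(K)$ and $M(\tau)=j/K$. Consider tuples of $q\le4$ chains with given advances $s_i=O(K)$.*

**(a)** *Let $q=2$. Prescribe $b_1+b_2$, and possibly also $\delta_1\pm\delta_2$. Replacing the advances by two others with the same sum changes the weight by $O(e^{-cs})$, where $s$ is the least of the four advances.*

**(b)** *The total weight is $O(1)$. Suppose $s_1\ge cK$. Then the weight with $\sum b_i$ prescribed is $O(\psi)$. If $\delta_1\pm\delta_2\pm\cdots$ is also prescribed, it is $O(K^{-1/2}\psi)$.*

**(c)** *Fix integers $\sigma$ and $\beta\ge0$. Suppose that $\sum s_i=K-\sigma$ and that every $s_i\ge K^{1/2}$. Then $\tau^\beta$ times the weight with $\sum b_i=j-\beta$ equals $(\tau^\beta C^q+o(1))\,\psi$.*

**(d)** *The tuples containing a link longer than $cK^{0.1}$, or an initial sequence of links with $|\delta|>cK^{0.55}$, have weight $O(e^{-c'K^{0.1}})$.*

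**Proof.** Parts (a) and (b) follow from Lemma 5 by Fourier inversion. For (a), note that $g_{s_1}g_{s_2}=\widetilde C^2\lambda^{s_1+s_2}+O(e^{-cs})$.

For (c), the weight is
$$\frac1{2\pi}\int_{-\pi}^{\pi}\widetilde C^{\,q}\lambda^{K-\sigma}e^{-i(j-\beta)\varphi}\,d\varphi+O(e^{-cK^{1/2}}).$$
Passing to a subsequence, we may assume that $j$ is constant or tends to infinity.

If $j$ is constant, then $\tau\to0$ and $\lambda^{K-\sigma}\to\exp(j(e^{i\varphi}-1))$. For $\beta=0$ the integral tends to $C^qj^je^{-j}/j!$. For $\beta\ge1$ the factor $\tau^\beta$ tends to $0$.

If $j\to\infty$, rescale $\varphi$ by $(K\tau M')^{1/2}$. By (5) and dominated convergence, the integral is equivalent to $C^q(2\pi K\tau M')^{-1/2}$. By Stirling's formula this is equivalent to $C^q\psi$.

Part (d) is Chernoff's bound for independent links, whose deviations are centered and whose lengths have exponential moments. $\square$

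### 2.5 The action of the dihedral group on polygons

We use the notation of [12]. The group $\mathfrak D_4$ consists of the rotations $1,r,r^2,r^3$, the reflections $h,v$ in the horizontal and vertical axes, and two diagonal reflections. It preserves $k$ and $m$. Let $F_g(k,m)$ count the polygons fixed by $g$, and let $d$ be the reflection in the line $y=-x$. By Burnside's Lemma, the numbers of rotation-type and congruence-type polygons are
$$\tfrac14\,(F+2F_r+F_{r^2})\qquad\text{and}\qquad\tfrac18\,(F+2F_r+F_{r^2}+2F_v+2F_d).\tag{6}$$

## 3 Translation-type polygons

### 3.1 Corners

Let $\omega$ be a walk from $a$ to $a'$, and let $T^-$ and $T^+$ be its first and last vertices of greatest ordinate. We call $\omega$ an *arch* if:

- it starts with $\mathsf N$, ends with $\mathsf S$, and stays in the strip $x(a)\le x\le x(a')$;
- its vertices after $a$, up to $T^+$, lie strictly above $a$;
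- its vertices from $T^-$ on, other than $a'$, lie strictly above $a'$.

A *corner* is an arch that is neither a link followed by an arch, nor an arch followed by a link turned clockwise through a right angle.

Cut a corner at $T^-$ into $\gamma'$ and $\gamma''$. Measure $\gamma''$ after turning it counterclockwise through a right angle. The advance $\sigma$ and the backward count $b$ of the corner are the sums of those of its two parts. Equivalently,
$$\sigma=x(a')-x(a)+2y(T^-)-y(a)-y(a'),\qquad|\omega|=\sigma+2b .$$
Its weight is $u^\sigma\tau^b$.

**Lemma 8.** *The corners form a light family.*

**Proof.** Suppose $\gamma'$ has break points, and let $p$ be the first. Since $\omega$ is not a link followed by an arch, $\gamma''$ either goes to the left of $p$, or descends to the ordinate of $p$ before $T^+$. By (4), either event takes place within the first factor of $\gamma''$. Every link has positive width and height. So the number of links of $\gamma'$ is at most the length of that factor.

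Similarly, $\gamma'$ must go to the right of the last break point of $\gamma''$, if there is one. It can do so only within its last factor. So the length of that factor bounds the number of links of $\gamma''$.

A corner therefore consists of at most four factors, of total length $\ell$ say, and at most $\ell$ links. The factors are light. The sum of $we^{c|\cdot|}$ over links tends uniformly to $1$ as $c\to0$. The lemma follows. $\square$

Let $\Gamma(\tau)$ be the total weight of the corners, and put
$$A(\tau)=C(\tau)\,\Gamma(\tau).$$
This function is positive and analytic on $[0,\mu^{-2})$.

### 3.2 Decomposition of a polygon

Orient a polygon $P$ clockwise. Number the left, top, right and bottom sides of its bounding rectangle $1,2,3,4$. Let $a_i^-$ and $a_i^+$ be the first and last vertices of $P$ on side $i$. Since $P$ is a simple curve, they occur in the cyclic order $a_1^-,a_1^+,\dots,a_4^-,a_4^+$.

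The $i$-th *arc* runs from $a_i^-$ to $a_{i+1}^-$. We measure it after $i-1$ counterclockwise quarter turns. The four advances add up to $2k$, so the backward counts add up to $m$. The product of the four weights is $u^{2k}\tau^m$.

A *break point of type 1* of $P$ is a turn $\mathsf{EN}$ between $a_1^+$ and $a_2^-$ with two properties:

- from $a_1^-$ to $a_3^+$, no other step crosses the vertical bisector of its $\mathsf E$ step;
- from $a_4^-$ to $a_2^+$, no other step crosses the horizontal bisector of its $\mathsf N$ step.

Types 2, 3 and 4 are obtained by rotation. Every element of $\mathfrak D_4$ maps break points to break points.

Suppose all four types occur. By the definitions, the portion between consecutive break points of the same type is a rotated link. The portion between the last one of type $i$ and the first one of type $i+1$ is a rotated corner. So $P$ is encoded by four chains and four corners, with total weight $u^{2k}\tau^m$.

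More generally, a *system* consists of four chains and a *frame* $f$ taken from a light family. The frame will be either the four corners, or the list of the factors of the four arcs. We require total advance $2k$ and total backward count $m$.

Let $e_+$ and $e_-$ be the contributions of the frame to $x+y$ and $x-y$. The system describes a closed curve exactly when
$$s_1-s_3-\delta_2+\delta_4+e_+=0,\qquad s_2-s_4+\delta_1-\delta_3+e_-=0 .\tag{7}$$
A closed system is *regular* if:

1. the frame and every link have length at most $k^{0.1}$, and every initial sequence of links of a chain has $|\delta|\le k^{0.55}$;
2. every chain has advance at least $k^{0.6}$.

**Lemma 9.** *Let $k$ be large.*

**(a)** *Every regular system of chains and corners encodes exactly one polygon, and this polygon has parameters $k$ and $m$.*

**(b)** *If the system formed by the arcs of a polygon is regular, the polygon has break points of all four types.*

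**Proof.** (a) The first chain, the top corner and the second chain are separated by two vertical lines, apart from their common endpoints. The same holds after each rotation. So adjacent chains avoid each other, and a corner avoids its two chains.

By (7) and regularity, the curve stays within $O(k^{0.55})$ of a rectangle tilted at $45^\circ$, whose sides have length at least $ck^{0.6}$. Each chain follows a side, and each corner stays near a vertex. All other pairs of pieces are therefore far apart. The curve is a polygon, and its four corners determine its bounding rectangle. This gives the values of $k$ and $m$.

The inequalities defining chains and arches make every junction a break point of the polygon. There is no other break point, since links and corners cannot be factored.

(b) By (4), a walk goes back beyond its starting point only within its first factor, and beyond its endpoint only within its last factor. Also, the portion from $a_i^-$ to $a_i^+$ lies in the first factor of arc $i$.

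Hence the portions of $P$ outside arc 1 that enter the definition of type 1 can cross only bisectors within distance $k^{0.1}$ of an end of that arc. The chain of arc 1 has at least $k^{1/2}$ links, each of positive width and height. Its middle break point is therefore of type 1. The other types follow by rotation. $\square$

**Lemma 10.** *Let $m=O(k)$, $M(\tau)=m/2k$ and $\psi=\psi(2k,m)$. The closed systems violating condition 1 have weight $O(e^{-ck^{0.1}})$. Those satisfying it, and having a chain of advance $O(k^{0.6})$, have weight $O(k^{0.7}\psi)$.*

**Proof.** The first claim follows from Lemma 7(d) and the lightness of the frames, since the advances can be chosen in polynomially many ways.

For the second, suppose $s_1=O(k^{0.6})$. By (7), $s_3=O(k^{0.6})$ as well. The frame and chains 1 and 3 have total weight $O(k^{1.2})$. Once they are fixed, $s_2$ and $s_4$ are determined and of order $k$, and both $\delta_2-\delta_4$ and $b_2+b_4$ are prescribed. Lemma 7(b) gives the factor $O(k^{-1/2}\psi)$. $\square$

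### 3.3 The asymptotic formula

**Theorem 11.** *Fix $\rho>0$. As $k\to\infty$, uniformly for $0\le m\le\rho k$,*
$$F(k,m)\sim2k\,A(\tau)^4\,\Phi(2k,m),\qquad\text{where } M(\tau)=\frac m{2k}.$$

**Proof.** By Lemmas 9 and 10, $F(k,m)u^{2k}\tau^m$ is the weight of the closed systems of chains and corners, up to $o(k\psi)$.

Fix a frame $f$ of length at most $k^{0.1}$, with advance $\sigma$ and backward count $\beta$. Fix also $K_1=s_1+s_3$ and $K_2=s_2+s_4$, so that $K_1+K_2=2k-\sigma$. By Lemma 10 we may assume that $K_1,K_2\ge3k^{0.6}$. We may also assume that $D_1=\delta_1-\delta_3$ and $D_2=\delta_2-\delta_4$ are at most $2k^{0.55}$ in absolute value.

Only values $D_i\equiv K_i\pmod2$ can occur. Moreover $e_\pm\equiv\sigma\equiv K_1+K_2\pmod2$. So, for each possible pair $(D_1,D_2)$, equations (7) have exactly one solution in integers $s_1,\dots,s_4$. These are all at least $k^{0.6}$.

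By Lemma 7(a), we may replace $(s_1,s_3)$ by $(\lfloor K_1/2\rfloor,\lceil K_1/2\rceil)$, and likewise $(s_2,s_4)$, with an error $O(e^{-ck^{0.6}})$. The advances now no longer depend on $(D_1,D_2)$. By Lemma 7(d), we may extend the sum to all $(D_1,D_2)$, and this removes the closure condition.

What remains is $w(f)$ times the weight of four chains with $\sum b_i=m-\beta$. For each fixed $f$, Lemma 7(c) evaluates it as $(w(f)C^4+o(1))\psi$. For every $f$, Lemma 7(b) bounds it by $O(w(f)\psi)$. The frames are light, so we may sum over them and obtain $(\Gamma^4C^4+o(1))\psi$.

This holds uniformly in $K_1$, which takes $2k-o(k)$ values. $\square$

**Corollary 12.** *Let $k\to\infty$ with $m=O(k)$. A uniformly random polygon with parameters $k$ and $m$, scaled by $1/k$, converges in law, in Hausdorff distance and up to translation, to a rectangle tilted at $45^\circ$. Its sides are $U/\sqrt2$ and $(1-U)/\sqrt2$, with $U$ uniform on $[0,1]$. The area of the polygon, divided by $k^2$, converges in law to $U(1-U)/2$.*

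**Proof.** The system is regular with probability tending to $1$. All but $o(k)$ values of $K_1$ contribute asymptotically equal weights. A chain of advance $s$ follows a segment of length $s/\sqrt2$. $\square$

For convex polygons this area law is known (see [15]). The corollary shows that it holds for every finite value of $m/k$.

When $m/k$ tends to $2M(\tau)>0$, Theorem 11 gives
$$\frac{\log F(k,m)}{k+m}\longrightarrow\frac{-2\log u(\tau)-2M(\tau)\log\tau}{1+2M(\tau)} .$$
By Proposition 6, this is an analytic function of the limiting ratio. It tends to $\log4$ at one end of the range and to $\log\mu^2$ at the other. The Taylor coefficients of $u$ up to order $j$ involve only links with at most $j$ backward steps. So the expansion around convex polygons determines $\mu$, by analytic continuation to its first positive singularity.

**Remark.** At $\tau=0$ we have $C=1/4$. The corners of nonzero weight are the words $\mathsf N^i\mathsf E^j\mathsf S^l$ with $i,j,l\ge1$, so $\Gamma=1$. Hence $F(k,0)\sim k4^k/128$, in agreement with [2]. Inserting $\mathsf{ESE}$ or $\mathsf{NWN}$ in a directed walk shows that $s2^s+O(2^s)$ walks of advance $s$ have one backward step, so $M'(0)=1$. For $m=o(\sqrt k)$ we then have $\Phi(2k,m)\sim4^k(2k)^m/m!$, and Theorem 11 reduces to (1).

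## 4 Rotational symmetry classes

In this section and the next two, $k\to\infty$ and $m=O(k)$. The value of $\tau$ is the one attached to the arguments of $\Phi$ in (2).

A polygon with break points of all four types is fixed by $g$ exactly when its system of chains and corners is. So Lemma 9(a) applies within each symmetry class. We assign weights to a fundamental region of the system.

### 4.1 $r$-Symmetric polygons

**Proposition 13.** *If $k$ is even and $4$ divides $m$, then $F_r(k,m)\sim A(\tau)\,\Phi(k/2,m/4)$. Otherwise $F_r(k,m)=0$.*

**Proof.** The four arcs are rotations of one another, which gives the conditions on $k$ and $m$. A fundamental region is one chain and one corner, with total advance $k/2$ and backward count $m/4$. Closure is automatic.

A system, whether formed from corners or from arcs, can be irregular only by violating condition 1. Such systems are negligible by Lemma 7(d). Lemma 7(c), summed over the corner, gives the weight $(\Gamma C+o(1))\psi$. $\square$

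### 4.2 $r^2$-Symmetric polygons

**Proposition 14.** *If $m$ is even, then $F_{r^2}(k,m)\sim k\,A(\tau)^2\,\Phi(k,m/2)$. Otherwise $F_{r^2}(k,m)=0$.*

**Proof.** A fundamental region is two chains and two corners, with total advance $k$ and backward count $m/2$. Closure is again automatic.

Violations of condition 1 are negligible as before. By Lemma 7(b), the systems with a chain of advance $O(k^{0.6})$ have weight $O(k^{0.6}\psi)$. Each of the remaining $k-o(k)$ values of $s_1$ contributes $(\Gamma^2C^2+o(1))\psi$. $\square$

## 5 Horizontal and vertical symmetry classes

A quarter turn exchanges these two classes, so we consider $v$-symmetric polygons. Their top and bottom corners are symmetric. The *half-weight* of a symmetric corner is $u^{\sigma/2}\tau^{b/2}$. For $\epsilon\in\{0,1\}$, let
$$S_\epsilon(\tau)=\sum u^{(\sigma+\sigma')/2}\,\tau^{(b+b'-\epsilon)/2},$$
summed over ordered pairs of symmetric corners with $\sigma\equiv\sigma'$ and $b+b'\equiv\epsilon\pmod2$.

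**Lemma 15.** *With these weights, the pairs counted by $S_\epsilon$ form a light family, and $S_\epsilon>0$.*

**Proof.** Let $\gamma$ be the portion of a symmetric corner from $T^-$ to the axis. If the axis bisects a step, we omit the half step, which contributes $u^{1/2}$. Suppose $\gamma$ ends at depth $y$ below $T^-$. Its contribution to the half-weight is then $(\sqrt\tau/u)^y$ times its weight as a rotated walk.

The chain of $\gamma$ has at most $y$ links, and $\sqrt\tau/u\le1-c$. So these portions are light. As in Lemma 8, the portion before $T^-$ has at most $|\gamma|$ links. Thus the symmetric corners are light for their half-weights.

Their series is a power series in $\sqrt\tau$, convergent near $(1/2,0)$. Its odd part may therefore be divided by $\sqrt\tau$. The corners $\mathsf{NES}$ and $\mathsf{NNESENESS}$ show that both sums are positive, including at $\tau=0$. $\square$

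**Proposition 16.** *Let $\epsilon\in\{0,1\}$ have the parity of $m$. Then*
$$F_v(k,m)\sim A(\tau)\,C(\tau)\,S_\epsilon(\tau)\,\Phi(k,\lfloor m/2\rfloor).$$

**Proof.** A fundamental region consists of chains 4 and 1, the left corner, and halves of the top and bottom corners. The width of a symmetric corner has the parity of its advance. These two corners have the same axis, so $\sigma\equiv\sigma'\pmod2$. The total weight is $u^k\tau^{\lfloor m/2\rfloor}$.

The only closure condition is that both ends lie on the axis:
$$s_1-s_4+\delta_1+\delta_4+2e=0 ,$$
where the integer $e$ is the horizontal displacement of the frame. Under condition 1, both advances are $k/2+O(k^{0.55})$. So the irregular systems are negligible by Lemma 7(d).

For polygons lacking a type of break point, cut the left half at $a_4^+$, $a_1^-$ and $a_2^-$. The two end portions are light by the proof of Lemma 15, and we put them in the frame. The argument of Lemma 9(b) shows that the resulting system is irregular. These polygons are therefore negligible too.

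The frame fixes $s_1+s_4$, and each possible value of $\delta_1+\delta_4$ then determines $s_1$ and $s_4$ as integers. As in Theorem 11, Lemma 7(a) removes the closure condition. Lemma 7(c) gives the weight $(\Gamma S_\epsilon C^2+o(1))\psi$. $\square$

At $\tau=0$ one finds $S_0=3$. Propositions 13 and 16 then give $2^{k/2-2}$ and $3\cdot2^{k-4}$ for convex polyominoes. At $k=10$ these equal $8$ and $192$, the values tabulated in [12].

## 6 Diagonal symmetry classes

The reflection $d$ reverses chains 1 and 3 and exchanges chains 2 and 4. A symmetric chain consists of the mirror image of a chain, possibly one symmetric link, and the chain itself. A symmetric link has even $s$ and even $b$. Let
$$Y(\tau)=1+\sum u^{s/2}\tau^{b/2},$$
summed over symmetric links.

**Lemma 17.** *The second halves of the symmetric links form a light family.*

**Proof.** Let $\gamma$ be such a half, and let $\ell$ be the length of its first factor. By symmetry, the other half goes at most $\ell$ to the right of the midpoint and at most $\ell$ above it. The last break point of $\gamma$, if there is one, is not a break point of the link. So the other half crosses one of its two bisectors. Hence $\gamma$ has at most $\ell$ links, and we conclude as in Lemma 8. $\square$

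**Proposition 18.** *If $k$ and $m$ are even, then*
$$F_d(k,m)\sim k\,A(\tau)^2\,C(\tau)\,Y(\tau)^2\,\Phi(k,m/2).$$
*Otherwise $F_d(k,m)=0$.*

**Proof.** A $d$-symmetric polygon has a square bounding rectangle, and $d$ pairs its backward steps. So $k$ and $m$ are even.

A fundamental region consists of three chains, with advances $s_1,s_2,s_3$, and a frame made of two corners and two possibly empty half-links. The total advance is $k$ and the backward count is $m/2$. Both ends lie on the axis exactly when
$$s_1-s_3-\delta_2+e_+=0 .\tag{8}$$

Violations of condition 1 are negligible as before. The systems with $s_2=O(k^{0.6})$ have weight $O(k^{0.6}\psi)$, since chain 2 and the frame determine $s_1$ and $s_3$. If $s_1$ or $s_3$ is $O(k^{0.6})$, then both are, and the proof of Lemma 10 gives $O(k^{0.7}\psi)$.

The same bounds cover the polygons lacking a type of break point. Indeed, cut the half polygon at $a_2^-$ and $a_3^-$, and apply the argument of Lemma 9(b) to the three resulting walks.

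Now fix the frame and $s_2$. Since $k$ is even, each possible $\delta_2$ determines integers $s_1$ and $s_3$ through (8). By Lemma 7(a) we may make them independent of $\delta_2$. Lemma 7(c) then gives $(\Gamma^2Y^2C^3+o(1))\psi$ for each of $k-o(k)$ values of $s_2$. $\square$

## 7 Congruence-type and asymmetric polygons

It remains to insert these estimates in (6).

**Theorem 19.** *Let $k\to\infty$ with $0\le m\le\rho k$. The numbers of rotation-type and congruence-type polygons are equivalent to*
$$\tfrac12\,k\,A^4\,\Phi(2k,m)\qquad\text{and}\qquad\tfrac14\,k\,A^4\,\Phi(2k,m).$$
*The number of congruence-type polygons exceeds $F(k,m)/8$ by a quantity equivalent to*
$$\begin{cases}\tfrac18\,k\,A^2\,(1+2CY^2)\,\Phi(k,m/2)&\text{if $k$ and $m$ are even},\\[2pt] \tfrac18\,k\,A^2\,\Phi(k,m/2)&\text{if $k$ is odd and $m$ is even},\\[2pt] \tfrac14\,A\,C\,S_1\,\Phi\bigl(k,(m-1)/2\bigr)&\text{if $m$ is odd}.\end{cases}$$
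*The number of asymmetric polygons is equivalent to $F(k,m)$.*

**Proof.** For even $m$, we have $\Phi(k,m/2)\asymp(m+1)^{-1/4}\Phi(2k,m)^{1/2}$. When $4$ divides $m$ and $k$ is even, $\Phi(k/2,m/4)$ is exponentially smaller than $\Phi(k,m/2)$. So $F_r$ and $F_v$ are negligible beside $F_{r^2}$ for even $m$. For odd $m$, only $F_v$ is nonzero.

In every case the symmetric polygons are exponentially fewer than $F(k,m)$. All the assertions now follow from (6), Theorem 11 and Propositions 13, 14, 16 and 18. $\square$
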